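\documentclass[oneside,reqno]{article}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{stmaryrd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PD}{\mathrm{PDiff}}
\newcommand{\DIFF}{\textnormal{\textsc{Diff}}}
\newcommand{\SPIT}{\textnormal{\textsc{Spit}}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\ev}[1]{\llbracket #1\rrbracket}
\newcommand{\eps}{\varepsilon}
\newcommand{\nf}{\mathrm{nf}}

\title{The complexity of the equational theory of partial differentiation}
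\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Plotkin gave an equational axiomatization of partial differentiation, proved it complete for smooth functions and decidable, and asked for the complexity of its decision problem. We answer this question. For every fixed bound on the arities of the function variables, the problem is $\PSPACE$-complete. Without such a bound, it is equivalent under polynomial-time many-one reductions to polynomial identity testing for succinctly described circuits of polynomial depth. It can therefore be solved in polynomial space with exponentially many random bits, and it is $\PSPACE$-complete under a standard derandomization hypothesis. We also prove, with no hypothesis and no bound on arities, that the word problem for Cartesian differential categories is $\PSPACE$-complete. The proofs exploit the principle, used by Vienney to construct distinct deriving transformations, that the derivative of a freely adjoined function symbol can be chosen at will.
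\end{abstract}

\section{Introduction}
Categorical axiomatizations of differentiation, such as Cartesian differential categories \cite{BCS2009}, raise the question of whether the usual rules of calculus account for all the identities between smooth functions. Plotkin \cite{Plotkin2020} studied this question for terms built from constants, variables, sums, products, function variables and partial derivatives. He proved that the ring axioms and four rules of differentiation derive every valid equation between such terms. He also proved that the theory with rational constants is decidable, and he singled out the following as an important remaining question: \emph{What is the complexity of deciding whether an equation follows from the rules of partial differentiation?}

We know of no later work on this question. Plotkin's analysis proceeds through canonical forms, which can be very large. A term of length $n$ may have degree exponential in $n$, and its coefficients may have exponentially many digits.

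Our answer is Theorem \ref{thm:main}. The problem is $\PSPACE$-hard, even for closed terms which contain no function variables and no constants other than $0$ and $1$. It belongs to $\PSPACE$ when the arities of the function variables are bounded. In general, it has exactly the complexity of a problem of algebraic complexity theory which we call $\SPIT$: to decide whether an arithmetic circuit of exponential size and polynomial depth, described by a Boolean circuit, computes the zero polynomial. Theorem \ref{thm:cdc} treats the categorical counterpart of the question, in which there is no multiplication. Table \ref{table} collects the results.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|}
\hline
Equations considered & Complexity \\
\hline
Plotkin's theory, closed terms without function variables & $\PSPACE$-complete \\
\hline
Plotkin's theory, arities at most $a$ (any fixed $a$) & $\PSPACE$-complete \\
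\hline
Plotkin's theory, arbitrary arities & equivalent to $\SPIT$ \\
\hline
Cartesian differential categories, arbitrary arities & $\PSPACE$-complete \\
\hline
\end{tabular}
\caption{The complexity of deciding equations between derivatives.}
\label{table}
\end{table}

All four rows are unconditional. We do not know whether $\SPIT$ belongs to $\PSPACE$, and we prove this only under a circuit lower bound hypothesis. The third row shows that an unconditional $\PSPACE$ algorithm for Plotkin's full theory is the same thing as a derandomization of $\SPIT$.

The idea that we start from is due to Vienney \cite{Vienney2025}. He adjoins a function symbol $f$, subject to no equation, to the theory of commutative rigs. He then shows that any term can be declared to be the derivative of $f$, and that differentiation extends from this choice by induction on terms. He concludes that an algebra modality can have infinitely many deriving transformations. We use this freedom in three ways. Since the derivatives of a function symbol are arbitrary, they can be drawn at random, which gives the upper bound for Plotkin's theory. Since they are unrelated to one another, one symbol of arity $k$ supplies $2^k$ independent indeterminates, which gives the matching lower bound. In the absence of multiplication they can be declared orthogonal, which gives a deterministic algorithm for Cartesian differential categories.

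Several other ingredients come from earlier work. The realization of finitely many prescribed derivatives by a polynomial is the main step of Plotkin's completeness proof. Evaluating nested derivatives with one infinitesimal for each level is the usual method of forward automatic differentiation \cite{SP2008}. Our lower bound is inspired by the arithmetization of quantified Boolean formulas \cite{Shamir1992}, and Lemma \ref{lem:generating} is a version of Valiant's criterion \cite{Valiant1979}. The closest results known to us are the descriptions of polynomials computable in polynomial space by succinct circuits or by circuits with binding operators \cite{KP2009,Poizat2008,Malod2011}. Those results concern polynomially many indeterminates. Here we must also deal with function variables, and with terms that cannot share subterms and whose only binder is the derivative. Finally, the inner product in Section \ref{sec:cdc} adapts a technique from noncommutative identity testing \cite{AJS2009}.

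\textbf{Outline.} Section \ref{sec:background} presents the two decision problems. Section \ref{sec:free} reduces Plotkin's problem to $\SPIT$, and Section \ref{sec:lower} gives the converse reduction. Section \ref{sec:main} deduces the answer to Plotkin's question. Section \ref{sec:cdc} is devoted to Cartesian differential categories.

\textbf{Notations and conventions.} The letter $n$ always denotes the length of the input, and ``polynomial'' bounds are polynomial in $n$. We write $[d]=\{1,\dots,d\}$. For a multi-index $\alpha$, we write $|\alpha|$ for the sum of its entries and $x^\alpha$ for the corresponding monomial. The bitwise complement of $u\in\{0,1\}^k$ is $\bar u$. Composition is written in functional order.

\section{Partial differentiation and the decision problem} \label{sec:background}
We first recall Plotkin's theory, and then fix a definition of succinct identity testing.

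\begin{definition}[\cite{Plotkin2020}]
The \emph{terms} are given by the grammar
\[
e::=r\mid x\mid e+e\mid e\cdot e\mid f(e_1,\dots,e_a)\mid \PD(x.e_0,e_1),
\]
where $r\in\Q$, $x$ is a variable, and $f$ is a function variable of arity $a\ge0$. The term $\PD(x.e_0,e_1)$ denotes the partial derivative of $e_0$ with respect to $x$, evaluated at $x=e_1$. It binds $x$ in its \emph{body} $e_0$ and not in $e_1$.
\end{definition}
Terms are written as strings, with constants in binary. The \emph{depth} of an occurrence of a subterm is the number of bodies in which it lies. An \emph{interpretation} assigns a real number to each variable and a smooth function $\mathbb{R}^a\to\mathbb{R}$ to each function variable of arity $a$. A term \emph{vanishes} if its value is $0$ under every interpretation.

Plotkin's axioms are those of commutative rings, the addition and multiplication tables of the constants, the equations $\partial(x+y)/\partial x=1$ and $\partial(yx)/\partial x=y$, the chain rule for binary functions, and the symmetry of mixed partial derivatives. We use them only through the following theorem.

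\begin{theorem}[\cite{Plotkin2020}] \label{thm:plotkin}
An equation $e_0=e_1$ is derivable if and only if it holds under every interpretation. This is the case as soon as it holds under every interpretation by natural numbers and polynomials with natural number coefficients.
\end{theorem}
Applying this to $e_0+(-1)\cdot e_1$, we may state the decision problem as follows.

\begin{definition}
$\DIFF$ is the problem of deciding whether a given term vanishes.
\end{definition}

\begin{example} \label{ex:square}
The term $\PD(h.\,h\cdot h\cdot h,\,e)$ has value $3e^2$ but contains $e$ only once. By iterating it, we obtain terms of linear length whose values are doubly exponential.
\end{example}

We describe large circuits by small ones, in the manner of \cite{GW1983}.

\begin{definition} \label{def:succinct}
A \emph{succinct circuit} consists of integers $k,D\ge1$, written in unary, and a Boolean circuit $B$. It defines polynomials $v_t[u]$ with integer coefficients, for each \emph{level} $0\le t\le D$ and each \emph{name} $u\in\{0,1\}^k$, as follows:
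\begin{enumerate}
\item $v_t[0]=1$ for every $t$, where $0$ is the all-zero name;
\item $v_0[u]$ is an indeterminate $X_u$ for $u\neq0$;
\item for $t\ge1$ and $u\neq0$, the output $B(t,u)$ selects two names $a,b$ and defines $v_t[u]$ to be one of
\[
0,\qquad v_{t-1}[a]+v_{t-1}[b],\qquad v_{t-1}[a]-v_{t-1}[b],\qquad v_{t-1}[a]\,v_{t-1}[b].
\]
\end{enumerate}
The \emph{output} is $v_D[1\cdots1]$. $\SPIT$ is the problem of deciding whether the output of a given succinct circuit is the zero polynomial.
\end{definition}
We identify names with binary numbers. The next lemma lets us specify succinct circuits by recurrences.

\begin{lemma} \label{lem:arrays}
Suppose that an input of length $n$ determines a list of polynomially many arrays, indexed by strings of polynomial length, with entries in $\Q[X_1,\dots,X_M]$. Suppose that each entry is a sum, indexed by strings of polynomial length, of products of polynomially many factors. Suppose finally that each factor is an indeterminate, a rational number or an entry of an earlier array, and that it can be identified in polynomial time from its position. Then we can compute in polynomial time a succinct circuit whose output is a nonzero integer multiple of a prescribed entry.
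\end{lemma}
\begin{proof}
Expand each sum and each product into a balanced binary tree, and build each integer from $1$ by Horner's rule. Remove fractions by replacing each gate with a numerator and a denominator, using $\frac pq+\frac{p'}{q'}=\frac{pq'+p'q}{qq'}$ and $\frac pq\frac{p'}{q'}=\frac{pp'}{qq'}$. The denominators are nonzero integers.

A gate of the resulting circuit is named by its array, its entry and its position in these trees. From the name we can compute in polynomial time the operation, the names of the two arguments, and a polynomially bounded height which exceeds the heights of the arguments. At level $t$, let a gate perform its operation if its height is $t$, multiply its previous value by $1$ if its height is smaller, and be $0$ if its height is larger. We reserve the names $0,1,\dots,M$ for the constant $1$ and the indeterminates, and give the name $1\cdots1$ to the required numerator. This description is computable in polynomial time, so it can be converted into a Boolean circuit $B$.
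\end{proof}

\section{Choosing the derivatives freely} \label{sec:free}
\subsection{Idea of the reduction}
Expanding a term by the chain rule creates a very large number of occurrences of function variables. However, each occurrence in the original term is only ever differentiated at one point. The value of a term of length $n$ thus depends on the Taylor coefficients of its function variables at no more than $n$ points.

As in \cite{Vienney2025}, nothing ties a function symbol to its derivatives. We may therefore forget that these Taylor coefficients come from a function, and replace each of them by an unrelated generic expression. The only requirement is that equal points receive equal coefficients.

\subsection{Evaluation with a free choice of derivatives}
Let $A$ be a commutative $\Q$-algebra, and put $A_d=A[\eps_1,\dots,\eps_d]/(\eps_1^2,\dots,\eps_d^2)$. An element $u\in A_d$ has one coefficient $u[S]\in A$ for each $S\subseteq[d]$, namely that of $\prod_{i\in S}\eps_i$.

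\begin{definition}
A \emph{choice of derivatives} over $A$ is a family $c$ of arbitrary functions $c_{f,\alpha}\colon A^a\to A$, one for each function variable $f$, of arity $a$, and each $\alpha\in\N^a$.
\end{definition}

\begin{construction} \label{con:eval}
Fix a choice of derivatives $c$. For a term $e$ and an assignment $\rho$ of elements of $A_d$ to its free variables, we define $\ev e_d^\rho\in A_d$ by induction. Constants, variables, sums and products are evaluated in the ring $A_d$. If $u_j=\ev{e_j}_d^\rho$ and $s_j=u_j[\emptyset]$, then
\begin{equation} \label{eq:taylor}
\ev{f(e_1,\dots,e_a)}_d^\rho=\sum_{|\alpha|\le d}c_{f,\alpha}(s)\,(u-s)^\alpha .
\end{equation}
We call $s\in A^a$ the \emph{base point} of this occurrence of $f$. Finally, $\ev{\PD(x.e_0,e_1)}_d^\rho$ is the coefficient of $\eps_{d+1}$ in $\ev{e_0}_{d+1}^{\rho'}$, where $\rho'$ is $\rho$ with $x$ sent to $\ev{e_1}_d^\rho+\eps_{d+1}$.
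\end{construction}
In the computation of $\ev e_0^\rho$, each occurrence of a subterm is evaluated exactly once, with $d$ equal to its depth. In particular, there are at most $n$ base points.

\begin{proposition} \label{prop:free}
A term $e$ vanishes if and only if $\ev e_0^\rho=0$ for every choice of derivatives over $\Q$ and every rational assignment $\rho$.
\end{proposition}
\begin{proof}
\textbf{i. Polynomial choices.} Interpret each $f$ by a polynomial $p_f$ with rational coefficients, and take $c_{f,\alpha}=\partial^\alpha p_f/\alpha!$. Every term $e$ then denotes a polynomial $P_e$ in its free variables. We show by induction that $\ev e_d^\rho=P_e(\rho)$. For a function variable, Equation \ref{eq:taylor} is Taylor's formula, since $(u-s)^\alpha=0$ when $|\alpha|>d$. For a derivative, we use $P(u+\eps)=P(u)+P'(u)\eps$, which holds when $\eps^2=0$. The other cases are immediate.

If $\ev e_0^\rho=0$ for all choices, it follows that $e$ is $0$ under all rational polynomial interpretations. Hence $e$ vanishes, by Theorem \ref{thm:plotkin}.

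\textbf{ii. Arbitrary choices.} Suppose that $e$ vanishes, and let $c$ and $\rho$ be arbitrary. The computation of $\ev e_0^\rho$ uses $c_{f,\alpha}(s)$ only for $|\alpha|\le n$ and for finitely many points $s$. The $(n+1)$-st powers of the maximal ideals of distinct points of $\Q^a$ are pairwise comaximal. By the Chinese remainder theorem, there is a polynomial $p_f$ with $\partial^\alpha p_f(s)/\alpha!=c_{f,\alpha}(s)$ for all these $\alpha$ and $s$. By induction along the computation, replacing $c$ by this polynomial choice changes no base point and no intermediate value. By step i, the result is $0$.
\end{proof}

\subsection{Reduction to succinct identity testing}
Let $e$ be a term of length $n$. Let $a$ be the largest arity in $e$ (or $0$ if there is no function variable), and let $d$ be the largest depth. We introduce the following indeterminates:
\begin{itemize}
\item $X_x$ for each free variable $x$ of $e$;
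\item $w_1,\dots,w_a$;
\item $C_{f,\alpha,i}$ for each function variable $f$ of $e$, each multi-index $\alpha$ for $f$ with entries at most $d$, and each $0\le i<n$.
\end{itemize}
They can be numbered explicitly by integers between $1$ and $M=n^2(d+1)^a+2n$. Over the polynomial ring in these indeterminates, take $\rho(x)=X_x$ and
\begin{equation} \label{eq:generic}
c_{f,\alpha}(s)=\sum_{0\le i<n}C_{f,\alpha,i}\Big(\sum_jw_js_j\Big)^i .
\end{equation}
The remaining $c_{f,\alpha}$ are not used in the evaluation of $e$. Let $E=\ev e_0^\rho$ be the resulting polynomial.

\begin{lemma} \label{lem:generic}
The term $e$ vanishes if and only if $E=0$.
\end{lemma}
\begin{proof}
Substituting rational numbers for the indeterminates commutes with Construction \ref{con:eval}, and turns Equation \ref{eq:generic} into a choice of derivatives over $\Q$. If $e$ vanishes, Proposition \ref{prop:free} therefore shows that $E$ is zero at every rational point, so $E=0$.

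If $e$ does not vanish, Proposition \ref{prop:free} gives a choice $c'$ and an assignment $\rho'$ over $\Q$ with a nonzero result. Each $f$ has at most $n$ base points in this computation. Choose rational $w_j$ such that, for each $f$, the form $\sum_jw_js_j$ takes distinct values at its distinct base points. By Lagrange interpolation in one variable, choose rational $C_{f,\alpha,i}$ such that Equation \ref{eq:generic} agrees with $c'_{f,\alpha}$ at these points. Put $X_x=\rho'(x)$. The two computations coincide step by step, so $E$ is nonzero at this point.
\end{proof}

\begin{proposition} \label{prop:upper}
From a term $e$ we can compute in polynomial time a succinct circuit whose output is zero if and only if $e$ vanishes. The output involves only $X_1,\dots,X_M$, where $M=n^2(d+1)^a+2n$.
\end{proposition}
\begin{proof}
For an occurrence $g$ of a subterm, of depth $\delta$, let $V_g[S]$ with $S\subseteq[\delta]$ be the coefficients of its value in the computation of $E$. Order the occurrences so that each comes after its subterms, and so that in $\PD(x.e_0,e_1)$ all of $e_1$ comes before all of $e_0$. We express each array in terms of earlier ones.

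For a constant or a free variable, $V_g[\emptyset]$ is that constant or $X_x$, and the other entries are $0$. Suppose that $g$ is a variable bound by an occurrence $\PD(x.e_0,e_1)$ of depth $\delta'$. Then $V_g[S]$ is $V_{e_1}[S]$ if $S\subseteq[\delta']$, is $1$ if $S=\{\delta'+1\}$, and is $0$ otherwise. Next,
\begin{gather*}
V_{e_0+e_1}[S]=V_{e_0}[S]+V_{e_1}[S],\qquad
V_{e_0\cdot e_1}[S]=\sum_{R\subseteq S}V_{e_0}[R]\,V_{e_1}[S\setminus R],\\
V_{\PD(x.e_0,e_1)}[S]=V_{e_0}[S\cup\{\delta+1\}].
\end{gather*}
For $g=f(e_1,\dots,e_m)$, insert just before $V_g$ the one-entry array $W_g=\sum_jw_jV_{e_j}[\emptyset]$. Equations \ref{eq:taylor} and \ref{eq:generic} give
\[
V_g[S]=\sum_{0\le r\le\delta}\ \sum_{j_1\le\dots\le j_r}\ \sum_{(B_1,\dots,B_r)}\ \sum_{0\le i<n}C_{f,\alpha,i}\,W_g^{\,i}\prod_{t=1}^rV_{e_{j_t}}[B_t].
\]
Here $\alpha$ lists the multiplicities in $(j_1,\dots,j_r)$, and $(B_1,\dots,B_r)$ ranges over the ordered partitions of $S$ into nonempty blocks.

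The summation indices are strings of polynomial length, and a string which is not a valid index can be given a factor $0$. Lemma \ref{lem:arrays} thus yields a succinct circuit for a nonzero multiple of $E=V_e[\emptyset]$. We conclude by Lemma \ref{lem:generic}.
\end{proof}

\section{From succinct circuits to terms} \label{sec:lower}
We will store a whole level of a succinct circuit in the mixed partial derivatives of one term. Passing to the next level requires products of two entries of the current level. The difficulty is that the current term may be written only once, since writing it twice at each level would produce a term of exponential length.

\subsection{Two constructions on terms}
For a list $x=(x_1,\dots,x_k)$ of distinct variables and a term $T$, put
\[
[x]\,T=\PD(x_1.\ \cdots\ \PD(x_k.T,0)\ \cdots,0).
\]
Its value is $\partial_{x_1}\cdots\partial_{x_k}T$ at $x=0$. If $T$ is polynomial in $x$, this is the coefficient of $x_1\cdots x_k$. For $u\in\{0,1\}^k$, write $T_u$ for the value of $\partial_x^uT$ at $x=0$. The Leibniz rule gives
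\begin{equation} \label{eq:pairing}
[x]\,(T\cdot K)=\sum_{u\in\{0,1\}^k}T_u\,K_{\bar u}.
\end{equation}

\begin{lemma} \label{lem:square}
Let $y$ and $z$ be lists of $k$ fresh variables. There is a term $\mathrm{Sq}(T)$, consisting of one copy of $T$ and $O(k)$ further symbols, whose value is
\[
6\sum_{a,b\in\{0,1\}^k}T_a\,T_b\,y^az^b .
\]
The only constant among the further symbols is $0$.
\end{lemma}
\begin{proof}
Take fresh variables $s$ and $h$, and put
\[
U=[x]\,\Big(T\cdot\Big(\prod_i(x_i+y_i)+s\cdot\prod_i(x_i+z_i)\Big)\Big).
\]
The coefficient of $x^{\bar u}$ in $\prod_i(x_i+y_i)$ is $y^u$. By Equation \ref{eq:pairing}, the value of $U$ is $Y+sZ$, where $Y=\sum_aT_ay^a$ and $Z=\sum_bT_bz^b$. Define $\mathrm{Sq}(T)=[s]\,\PD(h.\,h\cdot h\cdot h,\,U)$. By Example \ref{ex:square}, its value is the coefficient of $s$ in $3(Y+sZ)^2$, which is $6YZ$.
\end{proof}

\begin{lemma} \label{lem:generating}
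Given a Boolean circuit accepting a set $R\subseteq\{0,1\}^m$, and terms $\omega_{i,0},\omega_{i,1}$ for $i\in[m]$, we can compute in polynomial time a term with value
\[
\sum_{u\in R}\ \prod_{i=1}^m\omega_{i,u_i}.
\]
Outside the terms $\omega_{i,j}$, it contains no function variable and no constant other than $0$ and $1$.
\end{lemma}
\begin{proof}
Take one Boolean unknown for each input and each gate, and put $\omega_{b,0}=\omega_{b,1}=1$ when $b$ is a gate. Impose one constraint for each gate, expressing its value in terms of its at most two arguments, and one constraint saying that the output is $1$. The solutions correspond bijectively to the elements of $R$.

Introduce a fresh variable $\xi_{C,b}$ for each constraint $C$ and each unknown $b$ occurring in $C$. Put
\[
P_C=\sum_{\eta}\ \prod_{\eta(b)=1}\xi_{C,b},\qquad
Q_b=\omega_{b,1}+\omega_{b,0}\prod_{C\ni b}\xi_{C,b},
\]
where $\eta$ ranges over the assignments to the at most three unknowns of $C$ which satisfy $C$. The required term is $[\xi]\,(\prod_CP_C\cdot\prod_bQ_b)$.

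Indeed, a summand in the expansion of the product selects an assignment $\eta_C$ for each $C$ and a value $\beta(b)$ for each $b$, and has weight $\prod_b\omega_{b,\beta(b)}$. The exponent of $\xi_{C,b}$ in it is $\eta_C(b)+1-\beta(b)$. All the exponents equal $1$ exactly when each $\eta_C$ is the restriction of $\beta$. There is thus one contribution for each solution $\beta$.
\end{proof}

\subsection{The reduction}
\begin{proposition} \label{prop:lower}
From a succinct circuit with output $P$, we can compute in polynomial time:
\begin{enumerate}
\item a term with no free variable and a single occurrence of a function variable, which vanishes if and only if $P=0$;
\item a closed term without function variables, whose value is a positive multiple of the constant coefficient of $P$.
\end{enumerate}
The only constants in these terms are $0$, $1$ and $-1$. If the circuit is given without subtraction instructions, then $-1$ is not needed.
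\end{proposition}
\begin{proof}
\textbf{i. Homogenization.} Add an indeterminate $X_0$, and put $\tilde v_0[u]=X_u$ for all $u$. Define $\tilde v_t[0]=\tilde v_{t-1}[0]^2$. Define the other $\tilde v_t[u]$ by the instructions of the circuit, except that a sum or difference becomes
\[
\tilde v_{t-1}[a]\,\tilde v_{t-1}[0]\pm\tilde v_{t-1}[b]\,\tilde v_{t-1}[0].
\]
By induction, $\tilde v_t[u]$ is homogeneous of degree $2^t$ and becomes $v_t[u]$ at $X_0=1$. Hence $\tilde P=\tilde v_D[1\cdots1]$ is zero if and only if $P$ is zero.

Each $\tilde v_t[u]$ is a signed sum of at most two products. We can therefore compute a Boolean circuit accepting a set $R_t$ such that
\begin{equation} \label{eq:quadratic}
\tilde v_t[u]=\sum_{(u,a,b,i,\sigma)\in R_t}(-1)^\sigma\,\tilde v_{t-1}[a]\,\tilde v_{t-1}[b].
\end{equation}
Here $u$ is fixed in the sum, the bit $i$ numbers the summands, and the bit $\sigma$ gives the sign. If there is no subtraction, we omit $\sigma$.

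\textbf{ii. Simulation of the levels.} Take disjoint lists $x^{(0)},\dots,x^{(D)},y,z$ of $k$ variables each. Lemma \ref{lem:generating} provides a term $K_t$ with value
\[
\sum_{(u,a,b,i,\sigma)\in R_t}(-1)^\sigma\,y^{\bar a}z^{\bar b}\,(x^{(t)})^u,
\]
since each summand is a product of factors that depend on one bit each. Let $T^0$ be a term whose free variables are among $x^{(0)}$, and define
\[
T^t=[y,z]\,\big(\mathrm{Sq}(T^{t-1})\cdot K_t\big),
\]
where $\mathrm{Sq}$ is taken with respect to $x^{(t-1)}$. The free variables of $T^t$ are among $x^{(t)}$. As $T^{t-1}$ occurs only once in $T^t$, the term $T^D$ can be computed in polynomial time.

Fix an interpretation and give $X_u$ the value $T^0_u$. We claim that $T^t_u=\lambda_t\,\tilde v_t[u]$, where $\lambda_0=1$ and $\lambda_t=6\lambda_{t-1}^2$. Indeed, Lemma \ref{lem:square} and Equation \ref{eq:pairing} show that the value of $T^t$ is
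\[
6\sum_{(u,a,b,i,\sigma)\in R_t}(-1)^\sigma\,T^{t-1}_a\,T^{t-1}_b\,(x^{(t)})^u,
\]
so the claim follows by induction from Equation \ref{eq:quadratic}. The term $[x^{(D)}]\,T^D$ therefore has value $\lambda_D\tilde P$, evaluated at $X_u=T^0_u$.

\textbf{iii. The two initial terms.} For item 1, take $T^0=f(x^{(0)})$ with $f$ of arity $k$. The $2^k$ numbers $T^0_u=\partial^uf(0)$ can be chosen freely: they are the $X_u$ when $f$ is interpreted by $\sum_uX_ux^u$. The term thus vanishes if and only if $\tilde P=0$. For item 2, take $T^0=1$. Then $X_0=1$ and all other $X_u$ are $0$, so the value is $\lambda_DP(0)$.
\end{proof}

\section{The complexity of the decision problem} \label{sec:main}
We use four known facts.
\begin{enumerate}
\item[(a)] Deciding the truth of a quantified Boolean formula is $\PSPACE$-complete \cite{SM1973}.
\item[(b)] A nonzero polynomial of degree at most $\Delta$ is zero at no more than half of the points whose coordinates lie in a given set of $2\Delta$ integers \cite{Schwartz1980}.
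\item[(c)] We have $\mathrm{lcm}(1,\dots,q)\ge2^q$ for $q\ge7$ \cite{Nair1982}. Hence a nonzero integer of absolute value at most $2^N$ is nonzero modulo some $q\le N+7$.
\item[(d)] Let (H) be the hypothesis that, for some $\epsilon>0$, some language decidable in linear space requires Boolean circuits of size $2^{\epsilon m}$ on all large input lengths $m$. Under (H), there is a generator which maps seeds of length $O(\log s)$ to strings of length $s$ and is computable in space $O(\log s)$. Every Boolean circuit of size $s$ that accepts at least half of all strings accepts some output of the generator \cite{IW1997,KvM2002}.
\end{enumerate}

\begin{theorem} \label{thm:main}
The following statements hold.
\begin{enumerate}
\item $\DIFF$ and $\SPIT$ are equivalent under polynomial-time many-one reductions.
\item $\DIFF$ is $\PSPACE$-hard, already for closed terms without function variables whose only constants are $0$ and $1$.
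\item $\DIFF$ is decidable in deterministic space $(d+1)^a\,n^{O(1)}$, where $a$ is the largest arity and $d$ the largest depth. In particular, it is $\PSPACE$-complete for every fixed bound on the arities.
\item $\DIFF$ is decidable by a polynomial-space machine with read-only access to a string of $2^{n^{O(1)}}$ random bits. The machine always accepts a vanishing term, and rejects any other term with probability at least $1/2$.
\item Under \textnormal{(H)}, $\DIFF$ is $\PSPACE$-complete.
\end{enumerate}
\end{theorem}
Item 4 places $\DIFF$ in the one-sided version of the class $\mathrm{BP}^{\exp}\PSPACE$ studied in \cite{BVW1996}.
\begin{proof}
\textbf{i. Equivalence.} Item 1 follows from Propositions \ref{prop:upper} and \ref{prop:lower}.

\textbf{ii. Hardness.} Consider a formula $Q_1b_1\cdots Q_mb_m\,\varphi$. We build a succinct circuit with a nonzero name for each bit string of length at most $m$, the empty string being named $1\cdots1$. At level $1$, a string $b$ of length $m$ has value $1\cdot1$ if $\varphi(b)$ is true and $0$ otherwise. At level $m+1-j$, a string of length $j<m$ has as value the sum or the product of the values of its two extensions, according as $Q_{j+1}$ is $\exists$ or $\forall$. All other gates with nonzero names at positive levels are $0$.

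The output is a natural number, and it is positive exactly when the formula is true. The circuit has no subtraction. Item 2 follows from Proposition \ref{prop:lower}(2), fact (a), and the closure of $\PSPACE$ under complement.

\textbf{iii. Evaluation at a point.} Consider a succinct circuit with parameters $k$ and $D$, and a point with coordinates in $\{0,\dots,2^{D+1}-1\}$. The values at level $0$ are bounded by $2^{D+1}$, and each level at most squares the bound. The output therefore has absolute value at most $2^N$, where $N=(D+1)2^D$. By fact (c), it is zero if and only if it is zero modulo every $q\le N+7$.

Each such $q$ has polynomially many bits. The output modulo $q$ is computed by a depth-first recursion of depth $D$, which stores a constant number of names and residues at each level. Given read-only access to the point, we can thus decide in polynomial space whether the output is zero there.

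\textbf{iv. Upper bounds.} Apply step iii to the circuit of Proposition \ref{prop:upper}. Its output has degree at most $2^D$. If it is not the zero polynomial, then by fact (b) it is nonzero at no fewer than half of the points considered. Choosing the point at random proves item 4. Only $M$ coordinates matter, so we can also run through all points in space $M(D+1)+n^{O(1)}$. Together with item 2, this proves item 3.

Finally, for a fixed term, the test of step iii is computed from the random bits by a Boolean circuit of size $2^{n^{O(1)}}$. Under (H), fact (d) allows us to run through seeds of polynomial length, recomputing each bit of the point in polynomial space when it is needed. Together with item 2, this proves item 5.
\end{proof}

\section{The word problem for Cartesian differential categories} \label{sec:cdc}
Without multiplication, the derivatives of the function symbols span a space on which we can compute an inner product. This removes the need for randomness.

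\subsection{Expressions and normal forms}
A Cartesian differential category \cite{BCS2009} has finite products, commutative monoid structures on its hom-sets, and an operator sending $h\colon A\to B$ to $\mathrm D[h]\colon A\times A\to B$. As in \cite{GL2021}, the first argument of $\mathrm D[h]$ is the point and the second is the direction. We need two facts from \cite{CS2011,GL2021}.

\begin{enumerate}
\item[(A)] The iterated derivatives $h^{(r)}(x;v_1,\dots,v_r)$ are symmetric and additive in each $v_i$. The assignment $\mathrm T(A)=A\times A$, $\mathrm T(h)=\langle h\circ\pi_1,\mathrm D[h]\rangle$ is a functor which preserves products and sums of maps. A map $u$ into $\mathrm T^dA$ is a family of maps $u[S]$ into $A$, indexed by $S\subseteq[d]$, and
\[
(\mathrm T^dh\circ u)[S]=\sum_{\{B_1,\dots,B_r\}}h^{(r)}(u[\emptyset];u[B_1],\dots,u[B_r]),
\]
where the sum is over the partitions of $S$.
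\item[(B)] There is a Cartesian differential category, the Fa\`a di Bruno category, whose objects are the commutative monoids. A map $A\to B$ is an arbitrary family of functions $h_r\colon A\times A^r\to B$, for $r\ge0$, which are symmetric and additive in each of the last $r$ arguments. Taking the zeroth component preserves composites, pairings and sums, and the zeroth component of $h^{(r)}$ is $h_r$.
\end{enumerate}

\begin{definition}
\emph{Expressions} $h\colon m\to l$ are generated from function symbols $f\colon a\to1$, projections $\pi_i\colon m\to1$ and zero maps $0\colon m\to l$ by sums, pairings, composites, and the rule sending $h\colon m\to l$ to $\mathrm D[h]\colon2m\to l$. Each subexpression is annotated with its source and target in unary. An equation $h=h'$ is \emph{valid} if it holds in every Cartesian differential category, for every object $X$ and all choices of maps $f\colon X^a\to X$. The \emph{word problem} is to decide whether a given equation is valid.
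\end{definition}

Fix the common source $m$ of the two sides. We define \emph{atoms} inductively, together with the free commutative monoid $\mathcal N$ that they generate. An atom is either one of $x_1,\dots,x_m$, or a bracket
\[
f(t)\,[(j_1,b_1),\dots,(j_r,b_r)],
\]
where $f$ has arity $a$, $t\in\mathcal N^a$, $r\ge0$, and the pairs $(j_i,b_i)$ form a multiset with $j_i\in[a]$ and $b_i$ an atom. We extend the bracket additively in each $b_i$ to all of $\mathcal N$.

In any interpretation, an element of $\mathcal N$ denotes a map $X^m\to X$. The atom $x_i$ is a projection. The bracket is $f^{(r)}$ at the point $t$, where the $i$-th direction is $b_i$ in coordinate $j_i$ and $0$ elsewhere.

\begin{construction} \label{con:cdc}
We evaluate an expression at depth $d$ on an input $u$ consisting of elements $u_j[S]\in\mathcal N$, for each coordinate $j$ of its source and each $S\subseteq[d]$. Projections, zero maps, sums and pairings act entrywise, and composites are evaluated in succession. For a function symbol, we put
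\begin{equation} \label{eq:faa}
f(u)[S]=\sum_{\{B_1,\dots,B_r\}}\ \sum_{j_1,\dots,j_r}f(u[\emptyset])\,\big[(j_1,u_{j_1}[B_1]),\dots,(j_r,u_{j_r}[B_r])\big],
\end{equation}
where the first sum is over the partitions of $S$. For a derivative, we put $\mathrm D[h](u,u')[S]=h(\hat u)[S\cup\{d+1\}]$. Here $h$ is evaluated at depth $d+1$ on the input given by $\hat u[S]=u[S]$ and $\hat u[S\cup\{d+1\}]=u'[S]$ for $S\subseteq[d]$.

The \emph{normal form} $\nf(h)\in\mathcal N^l$ is the result of evaluating $h$ at depth $0$ on $(x_1,\dots,x_m)$.
\end{construction}

\begin{lemma} \label{lem:nf}
In every interpretation, $\nf(h)$ denotes the same map as $h$. The equation $h=h'$ is valid if and only if $\nf(h)=\nf(h')$.
\end{lemma}
\begin{proof}
We show by induction that evaluating $h$ at depth $d$ computes $\mathrm T^dh\circ u$. For a function symbol, this is the formula in (A), with each direction split into its coordinates. For $\mathrm D[h]$, it holds because $\mathrm D[h]$ is the second component of $\mathrm Th$ and $\mathrm T^{d+1}h=\mathrm T^d(\mathrm Th)$. The other cases follow from the preservation properties in (A). Taking $d=0$ proves the first assertion, so equal normal forms give a valid equation.

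For the converse, use (B) to choose the derivatives of the symbols freely. Take $X=\mathcal N$, and interpret $f$ by the family
\[
f_r(t;v_1,\dots,v_r)=\sum_{j_1,\dots,j_r}f(t)\,[(j_1,v_{1,j_1}),\dots,(j_r,v_{r,j_r})].
\]
By induction on $t\in\mathcal N$, the zeroth component of the map denoted by $t$ sends $(x_1,\dots,x_m)$ to $t$. Distinct normal forms therefore denote distinct maps.
\end{proof}

\subsection{The complexity of the word problem}
\begin{theorem} \label{thm:cdc}
The word problem for Cartesian differential categories is $\PSPACE$-complete. It is already $\PSPACE$-hard for equations $h=0$ in one unary function symbol.
\end{theorem}
\begin{proof}
\textbf{i. An inner product.} We define a symmetric biadditive form $(-\mid-)\colon\mathcal N\times\mathcal N\to\N$ by induction on atoms. Put $(x_i\mid x_j)=\delta_{ij}$, and make the $x_i$ orthogonal to all brackets. Two brackets are orthogonal unless they have the same symbol $f$, the same point $t$ and the same length $r$. In that case, put
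\begin{equation} \label{eq:inner}
\Big(f(t)[(j_i,b_i)_i]\ \Big|\ f(t)[(j'_i,b'_i)_i]\Big)=\sum_{\tau\in S_r}\ \prod_{i=1}^r\delta_{j_i,j'_{\tau(i)}}\,(b_i\mid b'_{\tau(i)}).
\end{equation}
By additivity, this formula remains true for arbitrary $b_i,b_i'\in\mathcal N$. By induction, distinct atoms are orthogonal and $(b\mid b)>0$ for every atom $b$. Consequently,
\begin{equation} \label{eq:norm}
t=t'\quad\Longleftrightarrow\quad(t\mid t)+(t'\mid t')-2(t\mid t')=0 .
\end{equation}

\textbf{ii. Membership in $\PSPACE$.} In the computation of $\nf(h)$ and $\nf(h')$, each occurrence of a subexpression is evaluated once, at a depth at most $n$. It has one array of elements of $\mathcal N$ for each input coordinate and each output coordinate. Call these arrays \emph{wires}, and list them in the order in which they are computed. There are polynomially many wires. An entry $g[S]$ of a wire is $0$, or some $x_i$, or a sum of at most two entries of earlier wires, or is given by Equation \ref{eq:faa} in terms of earlier wires. In the last case, the coordinates of the point $u[\emptyset]$ are the $\emptyset$-entries of earlier wires.

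We fill in a table, of polynomial size, which records for each pair of wires whether their $\emptyset$-entries are equal. Suppose that it is known for all pairs of wires earlier than $g_0$. For wires $g,g'$ no later than $g_0$, we compute $(g[S]\mid g'[S'])$ modulo an integer $q$ by the following recursion.
\begin{itemize}
\item If either entry is a sum of entries of earlier wires, expand it by additivity.
\item Otherwise, if either entry is $0$ or some $x_i$, the answer is immediate.
\item Otherwise, both are given by Equation \ref{eq:faa}. Use the table to compare the two points. If the symbols or the points differ, return $0$. If they agree, run through the partitions, the indices and the permutations in Equations \ref{eq:faa} and \ref{eq:inner}, and call the procedure on entries of earlier wires.
\end{itemize}
The recursion has depth at most twice the number of wires. If $q$ has polynomially many bits, each call uses polynomial space.

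Each inner product is a sum of at most $2^{p(n)}$ products of at most $n$ inner products from the next stage of the recursion, for some polynomial $p$. If those are at most $2^H$, it is at most $2^{p(n)+nH}$. All the inner products are therefore at most $2^N$ for some $N=2^{n^{O(1)}}$. By fact (c) of Section \ref{sec:main}, the test in Equation \ref{eq:norm} can be carried out by trying all moduli with polynomially many bits.

This extends the table to $g_0$ in polynomial space. The completed table tells us whether $\nf(h)=\nf(h')$, which decides validity by Lemma \ref{lem:nf}.

\textbf{iii. Hardness.} Let $f$ be a unary symbol, and put $\beta=\mathrm D[\mathrm D[f]]\circ\langle0,\pi_1,\pi_2,0\rangle\colon2\to1$. At depth $d$, evaluating $\beta$ on $(u,u')$ amounts to evaluating $f$ at depth $d+2$ on an input whose nonzero entries are indexed by sets containing exactly one of $d+1$ and $d+2$. Equation \ref{eq:faa} thus gives
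\begin{equation} \label{eq:beta}
\beta(u,u')[S]=\sum_{R\subseteq S}f(0)\,\big[(1,u[R]),(1,u'[S\setminus R])\big].
\end{equation}

Let $e$ be a closed term as in Theorem \ref{thm:main}(2). We translate an occurrence $g$ of depth $\delta$ into an expression $g^*\colon1+\delta\to1$. The first coordinate stands for the constant $1$, and the others stand for the bound variables. The constant $1$ and the variables become projections, $0$ and sums are kept, and
\[
(e_0\cdot e_1)^*=\beta\circ\langle e_0^*,e_1^*\rangle,\qquad
\PD(x.e_0,e_1)^*=\mathrm D[e_0^*]\circ\langle\pi_1,\dots,\pi_{1+\delta},e_1^*,\,0,\dots,0,\pi_1\rangle .
\]
This takes polynomial time.

Interpret the expressions in the Cartesian differential category of smooth maps, with $X=\mathbb R$ and $f(x)=x^2/2$. Then $\beta$ is multiplication, and by induction the value of $e^*$ at $x_1=1$ is the value of $e$. By Equation \ref{eq:beta}, every atom of $\nf(e^*)$ is built from $x_1$ by brackets of length $2$ at the point $0$. Each such atom has value $1$ at $x_1=1$. The value of $e$ is therefore the number of atoms of $\nf(e^*)$, counted with multiplicity. By Lemma \ref{lem:nf}, the equation $e^*=0$ is valid if and only if $e$ vanishes. We conclude by Theorem \ref{thm:main}(2).
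\end{proof}

\section*{AI tool disclosure}
The results and the text of this paper were produced by the AI system Claude. The proofs have not been checked in a proof assistant.

\end{document}
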